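\documentclass[a4paper,12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Bm}{\mathbf{B}_{-}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}

\title[Big line bundles on threefolds and the diminished base locus]{Big line bundles on threefolds and\\ the diminished base locus}
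\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every algebraically closed field of positive characteristic, we construct a big line bundle on a smooth projective rational threefold whose diminished base locus is not Zariski closed. We determine this locus exactly: it is an infinite tree of smooth rational curves, and the line bundle has negative degree on only one of them. Dimension three is the smallest possible. Lesieutre's examples of non-closed diminished base loci are divisors with irrational coefficients, and his big example is four-dimensional. We also show that, in positive characteristic, every variety of dimension at least three has a birational model carrying a big line bundle with non-closed diminished base locus.
\end{abstract}

\maketitle

\section{Introduction}

Ein--Lazarsfeld--Musta\c{t}\u{a}--Nakamaye--Popa introduced the diminished, or restricted, base locus to measure the failure of a divisor to be nef \cite{ELMNP}. For an $\R$-Cartier divisor $D$ on a normal projective variety, it is the union
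\[
 \Bm(D)=\bigcup_A\B(D+A)
\]
of stable base loci, where $A$ runs over the ample $\R$-divisors for which $D+A$ is a $\Q$-divisor. It depends only on the numerical class of $D$, and it is empty exactly when $D$ is nef. On a smooth complex variety, it coincides with the non-nef locus studied by Nakayama \cite{Nakayama} and Boucksom \cite{Boucksom}. Musta\c{t}\u{a} proved the corresponding statement in positive characteristic \cite{Mustata}.

The set $\Bm(D)$ is a countable union of closed subsets, and in many cases it is closed. For a pseudoeffective divisor on a smooth surface, it is the support of the negative part of the Zariski decomposition. For a big divisor with finitely generated section ring on a smooth variety, it is the stable base locus. By \cite{BCHM}, the latter case includes big log canonical divisors of klt pairs with rational boundary on smooth complex varieties. Whether $\Bm(D)$ is always closed was left open in \cite[Section 1]{ELMNP}.

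Lesieutre showed that it is not \cite[Theorem 1.1]{Lesieutre}. On the blow-up of $\PP^3_{\C}$ at nine very general points, he found a pseudoeffective $\R$-divisor whose diminished base locus is a Zariski dense countable union of curves. He deduced from it a big example on a fourfold. These divisors come from an eigenvector of a Cremona action, and their coefficients are irrational. His work therefore leaves open the case of line bundles, as well as the case of big divisors on threefolds.

\begin{question}[{cf.\ \cite{ELMNP}, \cite{Lesieutre}}]\label{que}
Let $L$ be a line bundle on a smooth projective variety $X$. Is $\Bm(L)$ Zariski closed? Is this true at least when $X$ is a threefold and $L$ is big?
\end{question}

We show that both parts of Question \ref{que} have a negative answer in every positive characteristic, even over $\overline{\F}_p$.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$. There exist a smooth projective rational threefold $X$ over $k$ and a big line bundle $L$ on $X$ with the following properties.
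\begin{enumerate}[(1)]
 \item The locus $\Bm(L)$ is a connected union of countably infinitely many smooth rational curves.
 \item The Zariski closure of $\Bm(L)$ is a union of two smooth surfaces, neither of which is contained in $\Bm(L)$. In particular, $\Bm(L)$ is not Zariski closed.
 \item There is exactly one integral curve on $X$ on which $L$ has negative degree.
\end{enumerate}
\end{theorem}

By the description of $\Bm$ on surfaces recalled above, the dimension in Theorem \ref{thm:main} cannot be lowered. From dimension three on, the phenomenon occurs in every birational class.

\begin{corollary}\label{cor:birational}
Let $k$ be an algebraically closed field of positive characteristic, and let $d\geq3$.
\begin{enumerate}[(1)]
 \item There is a smooth projective rational variety of dimension $d$ over $k$ carrying a big line bundle whose diminished base locus is not Zariski closed.
 \item For every projective variety $W$ of dimension $d$ over $k$, there is a projective birational morphism $W'\to W$ from a normal variety carrying such a line bundle. If $d=3$, then $W'$ can be chosen smooth.
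\end{enumerate}
\end{corollary}

Our proof relies on inseparability, and we make no claim about Question \ref{que} in characteristic zero.

The source of non-closedness in Theorem \ref{thm:main} differs from that in \cite{Lesieutre}, where the divisor has negative degree on infinitely many curves. Infinitely many negative curves also underlie Langer's examples showing that nefness is not an open condition in positive characteristic \cite{Langer}. For a big divisor on a threefold, however, all but finitely many negative curves lie on surfaces contained in the diminished base locus, see Remark \ref{rem:negative}. We use instead the fact that base points propagate along curves of degree zero.

Here is an outline of the proof. In Construction \ref{con:threefold}, we produce a threefold containing two ruled surfaces $S_1$ and $S_2$ which meet along two disjoint curves. The line bundle $L$ has degree zero on both rulings and degree $-1$ on one component of a reducible fiber. Starting from this component and following the two rulings alternately, we obtain an infinite tree $Z$ of rational curves. Proposition \ref{prop:lower} shows that $Z\subset\Bm(L)$.

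The main point is that the surfaces $S_1$ and $S_2$ are not themselves forced into $\Bm(L)$. One of the two double curves is a purely inseparable multisection of $S_2$, of degree $q$. As a result, the order of vanishing required along the fibers is divided by $q$ from one level of the tree to the next, whereas the number of fibers is multiplied only by $q-1$. In Proposition \ref{prop:upper}, we make this precise with an intersection of Frobenius powers of ideals supported on the first $r$ levels. We conclude that $\B(L+\varepsilon H)$ lies in these levels for $\varepsilon>(1-1/q)^r$, where $H$ is very ample.

Some ingredients are familiar from other contexts. The use of Frobenius powers to pass from a subscheme to its thickenings follows Keel \cite{Keel}. Infinite equivalence relations generated by finite ones are a known obstruction to forming contractions and quotients, see \cite{Keel} and \cite{KollarQuot}. Blowing up curves on the components of a normal crossing surface in order to adjust its normal bundle is a standard device, used for instance in \cite{KollarNew}.

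Section \ref{sec:prelim} contains three lemmas on base loci, multiplicities, and ideals. In Section \ref{sec:main}, we construct $X$ and $L$, compute $\Bm(L)$, and prove Theorem \ref{thm:main} and Corollary \ref{cor:birational}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Varieties and curves are integral unless stated otherwise. We use additive notation for line bundles.

\subsection{Stable and diminished base loci}

Let $D$ be a $\Q$-Cartier $\Q$-divisor on a normal projective variety $X$. The \emph{stable base locus} $\B(D)$ is the intersection of the supports of the effective $\Q$-divisors that are $\Q$-linearly equivalent to $D$. We regard base loci as subsets of the scheme $X$.

\begin{definition}\label{def:bminus}
Let $H$ be an ample divisor on $X$. The \emph{diminished base locus} of $D$ is
\[
 \Bm(D)=\bigcup_{\varepsilon\in\Q_{>0}}\B(D+\varepsilon H).
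\]
\end{definition}

Adding an ample $\Q$-divisor does not enlarge the stable base locus. Hence Definition \ref{def:bminus} is independent of $H$ and agrees with the formula in the introduction.

\begin{remark}\label{rem:negative}
Let $D$ be a big divisor on a smooth projective threefold, and write $D\sim_{\Q}A+E$ with $A$ ample and $E$ effective. Every $D$-negative curve lies on a component $T$ of $E$. If the generic point of $T$ is not in $\Bm(D)$, then the pullback of $D$ to a resolution of $T$ is pseudoeffective, and hence is negative on only finitely many curves. Thus all but finitely many $D$-negative curves lie on surfaces contained in $\Bm(D)$.
\end{remark}

Let $\II\subset\OO_X$ be a nonzero ideal sheaf with zero set $V(\II)$. For a curve $C\not\subset V(\II)$ with normalization $\widetilde C$, we write $e(\II,C)$ for the degree of the effective divisor on $\widetilde C$ defined by $\II\cdot\OO_{\widetilde C}$. The next lemma bounds base loci from above.

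\begin{lemma}\label{lem:ideal}
Let $X$ be a normal projective variety, let $\II\subset\OO_X$ be a nonzero ideal sheaf, and let $M$ be a Cartier divisor. Assume the following.
\begin{enumerate}[(1)]
 \item For every curve $C\subset V(\II)$, the sheaf $\II\otimes\OO_C(M)$ is globally generated.
 \item For every curve $C\not\subset V(\II)$, one has $M\cdot C\geq e(\II,C)$.
\end{enumerate}
Then $\B(M+A)\subset V(\II)$ for every ample $\Q$-divisor $A$.
\end{lemma}

\begin{proof}
Let $\mu\colon Y\to X$ be the blow-up of $\II$, and write $\II\cdot\OO_Y=\OO_Y(-G)$. We claim that $N=\mu^*M-G$ is nef. Let $B\subset Y$ be a curve. If $\mu(B)$ is a point, then $N\cdot B>0$ because $-G$ is $\mu$-ample. If $\mu(B)$ is a curve $C\subset V(\II)$, then $\OO_B(N)$ is a quotient of the pullback of $\II\otimes\OO_C(M)$, so it is globally generated by (1). If $\mu(B)$ is a curve $C\not\subset V(\II)$, then $B\to C$ is birational, and $N\cdot B=M\cdot C-e(\II,C)\geq0$ by (2). This proves the claim.

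For a small rational number $\delta>0$, the divisor $\mu^*A-\delta G$ is ample. Hence $\mu^*(M+A)-(1+\delta)G$ is ample, and a multiple of $\mu^*(M+A)$ has no base point outside $G$. Since $X$ is normal, we have $\mu_*\OO_Y=\OO_X$, and the assertion follows.
\end{proof}

\subsection{Multiplicities along rational curves}

To bound base loci from below, we use the following elementary inequality.

\begin{lemma}\label{lem:mult}
Let $C\simeq\PP^1$ be a curve on a smooth projective threefold $X$. There is an integer $b\geq0$ such that
\[
 (b+1)\mult_CD\geq\mult_PD-D\cdot C
\]
for every effective $\Q$-divisor $D$ on $X$ and every closed point $P\in C$.
\end{lemma}

\begin{proof}
Write the conormal bundle of $C$ as $N^\vee=\OO(b_1)\oplus\OO(b_2)$, and put $b=\max\{b_1,b_2,0\}$. We may assume that $D$ has integer coefficients. Let $m=\mult_CD$. Since $C$ and $X$ are smooth, the equation of $D$ induces a nonzero section of $\Sym^m(N^\vee)\otimes\OO_C(D)$. Expanding the equation in local coordinates at $P$ for which $C$ is a coordinate axis, we see that this section vanishes at $P$ to order at least $\mult_PD-m$. The bundle $\Sym^m(N^\vee)\otimes\OO_C(D)$ is a direct sum of line bundles of degree at most $bm+D\cdot C$. Therefore $\mult_PD-m\leq bm+D\cdot C$.
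\end{proof}

\subsection{Frobenius powers of ideals}

Let $\mathfrak a$ be an ideal sheaf on a $k$-scheme, and let $a=p^s$ with $s\geq0$. The \emph{Frobenius power} $\mathfrak a^{[a]}$ is the ideal sheaf generated by the $a$-th powers of the local sections of $\mathfrak a$. The $a$-th power map is additive. Hence, for any local generators $f_1,\dots,f_l$ of $\mathfrak a$, we have $\mathfrak a^{[a]}=(f_1^a,\dots,f_l^a)$. We compute intersections of such ideals with the following lemma.

\begin{lemma}\label{lem:intersection}
Let $f,u,v$ be a system of parameters of a three-dimensional regular local ring. Then $(f,u)\cap(f,v)=(f,uv)$.
\end{lemma}

\begin{proof}
The sequence $f,v,u$ is regular. If $\alpha f+\beta u\in(f,v)$, then $\beta u\in(f,v)$, and hence $\beta\in(f,v)$. Thus $\alpha f+\beta u\in(f,uv)$. The opposite inclusion is clear.
\end{proof}

\section{Main results}\label{sec:main}

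In this section, we fix a power $q\geq3$ of $p$ and an element $\lambda\in\F_q\setminus\{0,1\}$, and we put $n=q-1$. Then $\lambda^n=1$ and $\lambda^q=\lambda$. Define
\[
 \Lambda_j=\{c\in k\mid c^{n^j}=\lambda\}\quad(j\geq0),
 \qquad
 \Lambda=\bigcup_{j\geq0}\Lambda_j.
\]
Since $p\nmid n$, the set $\Lambda_j$ has $n^j$ elements. If $c\in\Lambda_j$, then $c^{n^i}=1$ for all $i>j$, so the sets $\Lambda_j$ are pairwise disjoint. The map $c\mapsto c^q$ permutes each $\Lambda_j$, and $c^n\in\Lambda_j$ if and only if $c\in\Lambda_{j+1}$. Every element of $\Lambda$ is a nontrivial root of unity whose order divides a power of $n$. In particular, $0,1\notin\Lambda$, and $k\setminus\Lambda$ is infinite.

\subsection{A threefold containing two ruled surfaces}

\begin{construction}\label{con:threefold}
Let $x,y$ be the affine coordinates on $\PP^1\times\PP^1$, and consider the closures of the curves
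\[
 \{x=y\}\qquad\text{and}\qquad\{x^q=y^n\}.
\]
They are parametrized birationally by $\tau\mapsto(\tau,\tau)$ and $\tau\mapsto(\tau^n,\tau^q)$, respectively. Away from the three points $(0,0)$, $(1,1)$, and $(\infty,\infty)$, they are smooth and disjoint. Let $Q\to\PP^1\times\PP^1$ be a sequence of blow-ups over these three points such that the strict transforms $\Gamma_1$ and $\Gamma_2$ of the two curves are smooth and disjoint. Each $\Gamma_i$ is a projective line with coordinate $\tau$. Put $\Gamma=\Gamma_1+\Gamma_2$, and let $o=(\lambda,\lambda)\in\Gamma_1$. If $F_1$ and $F_2$ denote the fiber classes of $x\colon Q\to\PP^1$ and $y\colon Q\to\PP^1$, then
\begin{equation}\label{eq:degrees}
 F_1\cdot\Gamma_1=F_2\cdot\Gamma_1=1,\qquad F_1\cdot\Gamma_2=n,\qquad F_2\cdot\Gamma_2=q.
\end{equation}

Let $\rho\colon V\to Q$ be the $\PP^1$-bundle obtained by adding a section $T_\infty$ at infinity to the total space of $\OO_Q(\Gamma)$. Let $T_1\subset V$ be the zero section, and let $T_2\subset V$ be the graph of a section $\gamma$ of $\OO_Q(\Gamma)$ with divisor $\Gamma$. We identify $T_1$ and $T_2$ with $Q$ by $\rho$. They are disjoint from $T_\infty$, they meet transversally along $\Gamma$, and $\OO_V(T_i)|_{T_j}\simeq\OO_Q(\Gamma)$ for $i,j\in\{1,2\}$.

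For an ample divisor $A_0$ on $Q$, put
\[
 A=T_\infty+\rho^*A_0,\qquad M_1=A_0+2\Gamma-qF_1,\qquad M_2=A_0+2\Gamma-nF_2.
\]
Replacing $A_0$ by a large multiple, we may assume that $A$ is ample, that
\begin{equation}\label{eq:large}
 A_0\cdot F_1\geq n,
\end{equation}
and that $M_1$ has positive degree on $\Gamma_1$ and on $\Gamma_2$. We may also assume that $M_i-\Gamma$ is very ample and $H^1(Q,\OO_Q(M_i-\Gamma))=0$ for $i=1,2$.

By \eqref{eq:degrees}, we have $M_2\cdot\Gamma_1=M_1\cdot\Gamma_1+1$ and $M_2\cdot\Gamma_2=M_1\cdot\Gamma_2$. Choose a reduced divisor $R$ on $\Gamma$ of degree $M_1\cdot\Gamma_j$ on each $\Gamma_j$, none of whose points has coordinate $\tau$ in $\Lambda$. There are smooth curves $\Sigma_1\in|M_1|$ and $\Sigma_2\in|M_2|$ with
\begin{equation}\label{eq:sigma}
 \Sigma_1|_\Gamma=R,\qquad\Sigma_2|_\Gamma=R+o.
\end{equation}
Indeed, since the components of $\Gamma$ are rational, $\OO_\Gamma(M_i)$ has a section $s_i$ with the prescribed divisor, and $s_i$ lifts to $Q$ by the vanishing of $H^1$. Consider the space of sections of $M_i$ whose restriction to $\Gamma$ is a scalar multiple of $s_i$. It contains $\gamma\cdot H^0(Q,\OO_Q(M_i-\Gamma))$, so it defines an immersion of $Q\setminus\Gamma$. By Bertini's theorem, a general member is smooth outside $\Gamma$. It is also smooth along $\Gamma$, because its restriction to $\Gamma$ is reduced. The connectedness of $\Sigma_i$ plays no role below.

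Regard $\Sigma_i$ as a curve on $T_i$. Blow up $V$ along $\Sigma_2$, and then blow up the strict transform of $\Sigma_1$. Let $\pi\colon X\to V$ be the composition, and let $S_i\subset X$ be the strict transform of $T_i$. Finally, put
\[
 S=S_1+S_2,\qquad L=\pi^*A+S.
\]
\end{construction}

We keep the symbols $F_i$ and $\Gamma_i$ for the pullbacks of $F_i$ and the strict transforms of $\Gamma_i$ on $S_1$ and $S_2$.

\begin{proposition}\label{prop:geometry}
In Construction \ref{con:threefold}, the following statements hold.
\begin{enumerate}[(1)]
 \item The threefold $X$ is smooth, projective, and rational, and $L$ is big.
 \item The surface $S_2$ is isomorphic to $Q$, and $S_1$ is the blow-up of $Q$ at the points of $R+o$. These surfaces meet transversally along $\Gamma$.
 \item If $e_o\subset S_1$ is the exceptional curve over $o$, then
 \[
  L|_{S_1}\sim qF_1-e_o,\qquad L|_{S_2}\sim nF_2.
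 \]
\end{enumerate}
\end{proposition}

\begin{proof}
The threefold $V$ is smooth and rational, and both centers are smooth. The divisor $L$ is the sum of a big divisor and an effective divisor. This gives (1).

By \eqref{eq:sigma}, the curve $\Sigma_2\subset T_2$ meets $T_1$ transversally at the points of $R+o$. Hence the first blow-up leaves $T_2$ unchanged and blows up $T_1$ at these points. Near such a point there are coordinates $u,w_1,w_2$ with $T_i=\{w_i=0\}$ and $\Sigma_2=\{u=w_2=0\}$. The chart with coordinates $u,w_1,w_2/u$ shows that the strict transforms of $T_1$ and $T_2$ meet transversally along the strict transform of $\Gamma$. The curve $\Sigma_1$ meets $\Gamma$ transversally, and only at the points of $R$. Its strict transform is therefore disjoint from that of $T_2$. The second blow-up changes neither surface, and (2) follows.

Let $E_i\subset X$ be the exceptional divisor over $\Sigma_i$, so that $\pi^*T_i=S_i+E_i$. Then
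\[
 L=\pi^*(A+T_1+T_2)-E_1-E_2,
\]
and $A+T_1+T_2$ restricts to $A_0+2\Gamma$ on each $T_i$. On $S_2$, the divisor $E_1$ restricts to zero and $E_2$ restricts to $\Sigma_2$. Thus $L|_{S_2}\sim A_0+2\Gamma-M_2=nF_2$. On $S_1$, let $e_R$ be the sum of the exceptional curves over $R$. The divisor $E_2$ restricts to $e_R+e_o$, and $E_1$ restricts to the strict transform of $\Sigma_1$, whose class is the pullback of $M_1$ minus $e_R$. Since $A_0+2\Gamma-M_1=qF_1$ on $Q$, we obtain $L|_{S_1}\sim qF_1-e_o$.
\end{proof}

\subsection{An infinite tree of base curves}

For $c\in\Lambda_j$ with $j\geq0$, let $C_c\subset S_1$ be the strict transform of the fiber $\{x=c\}$. For $c\in\Lambda_j$ with $j\geq1$, let $C'_c\subset S_2$ be the fiber $\{y=c\}$. We call $j$ the \emph{level} of these curves, and we let $Z$ be their union.

These fibers avoid the centers of $Q\to\PP^1\times\PP^1$ and the points of $R$. Among the fibers $\{x=c\}$, only $\{x=\lambda\}$ passes through $o$. Hence all the curves $C_c$ and $C'_c$ are smooth and rational, the curve $C_\lambda$ has class $F_1-e_o$, and the others are full fibers. By Proposition \ref{prop:geometry}(3),
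\begin{equation}\label{eq:Ldegree}
 L\cdot C_\lambda=C_\lambda^2=-1,\qquad L\cdot C=C^2=0\quad\text{for every other curve }C\subset Z,
\end{equation}
where the self-intersection is computed on the surface $S_i$ containing the curve.

The next lemma describes how these curves meet. We write $w_i$ for a local equation of $S_i$ in $X$.

\begin{lemma}\label{lem:tree}
The points of $Z\cap\Gamma$ are the following.
\begin{enumerate}[(1)]
 \item The points $(c,c)\in\Gamma_1$ with $c\in\Lambda_j$ and $j\geq1$. The curves of $Z$ through such a point are $C_c$ and $C'_c$, both of level $j$. There are local coordinates $g,w_1,w_2$ on $X$ in which their ideals are $(g,w_1)$ and $(g,w_2)$.
 \item The points of $\Gamma_2$ with coordinate $\tau\in\Lambda_j$ and $j\geq1$. The curves of $Z$ through such a point are $C=C_{\tau^n}$, of level $j-1$, and $C'=C'_{\tau^q}$, of level $j$. There is a system of parameters $h,w_1,w_2$ such that the subschemes $qC\subset S_1$ and $C'\subset S_2$ have ideals $(h,w_1)$ and $(h,w_2)$ in $X$.
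\end{enumerate}
In particular, every curve of $Z$ is joined to $C_\lambda$ by a finite chain of curves of $Z$.
\end{lemma}

\begin{proof}
The fibers $\{x=c\}$ and $\{y=c\}$ meet $\Gamma_1$ only at $(c,c)$, and they do so transversally. The blow-up of $o$ separates $C_\lambda$ from $\Gamma_1$. The fiber $\{x=c\}$ meets $\Gamma_2$ transversally at the $n$ solutions of $\tau^n=c$. The fiber $\{y=c\}$ meets $\Gamma_2$ with multiplicity $q$ at the unique solution of $\tau^q=c$. Together with the properties of the sets $\Lambda_j$, this gives the lists of points and curves.

Since $S_1$ and $S_2$ meet transversally, two local functions on $S_1$ and $S_2$ which agree on $\Gamma$ are the restrictions of one local function on $X$. In case (1), the functions $x-c$ on $S_1$ and $y-c$ on $S_2$ restrict to the same uniformizer of $\Gamma_1$. We let $g$ be a common extension.

In case (2), local equations of $qC$ on $S_1$ and of $C'$ on $S_2$ both vanish to order $q$ on $\Gamma_2$. After multiplying the first by a unit, we may assume that they agree on $\Gamma_2$. We let $h$ be a common extension. It does not vanish identically on $\Gamma_2$, so $h,w_1,w_2$ is a system of parameters.

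For $c\in\Lambda_j$ with $j\geq1$, the curve $C_c$ meets $C'_c$, and $C'_c$ meets a curve of level $j-1$ on $S_1$. The last assertion follows by induction on $j$.
\end{proof}

From now on, we fix a very ample divisor $H$ on $X$.

\begin{proposition}\label{prop:lower}
One has $Z\subset\Bm(L)$.
\end{proposition}

\begin{proof}
We claim that, for every curve $C\subset Z$, there are constants $\alpha_C,\beta_C>0$ such that
\begin{equation}\label{eq:mult}
 \mult_CD\geq\alpha_C-\beta_C\varepsilon
\end{equation}
for every rational $\varepsilon>0$ and every effective $\Q$-divisor $D\sim_{\Q}L+\varepsilon H$.

For $C=C_\lambda$, Lemma \ref{lem:mult} and \eqref{eq:Ldegree} give $(b+1)\mult_CD\geq1-\varepsilon H\cdot C$. Now suppose that the claim holds for a curve $B\subset Z$, and let $C\neq C_\lambda$ be a curve of $Z$ meeting $B$ at a point $P$. We have $\mult_PD\geq\mult_BD$ and $L\cdot C=0$. Lemma \ref{lem:mult}, applied to $C$, gives
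\[
 (b+1)\mult_CD\geq\alpha_B-(\beta_B+H\cdot C)\varepsilon.
\]
The claim follows by induction along the chains of Lemma \ref{lem:tree}. By \eqref{eq:mult}, we have $C\subset\B(L+\varepsilon H)$ whenever $\varepsilon<\alpha_C/\beta_C$.
\end{proof}

\subsection{Ideals supported on finite subtrees}

For $r\geq1$, let $Z_r$ be the union of the curves $C_c$ of level at most $r-1$ and the curves $C'_c$ of level at most $r$. Thus $Z_r$ is closed, and $Z=\bigcup_rZ_r$.

\begin{proposition}\label{prop:upper}
For every $r\geq1$ and every rational number $\varepsilon>(n/q)^r$, one has
\[
 \B(L+\varepsilon H)\subset Z_r.
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:ideal} to $M=q^rL+n^rH$ and a suitable ideal sheaf with zero set $Z_r$.

\smallskip
\noindent\emph{Step 1. The ideal and its local generators.}
For a curve $C\subset Z_r$ of level $j$, put
\[
 m_C=q^{r-j},\qquad
 a_C=\begin{cases}q^{r-j-1},&C\subset S_1,\\ q^{r-j},&C\subset S_2.\end{cases}
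\]
In both cases $a_C$ is a power of $q$ with $1\leq a_C\leq q^{r-1}$. Let $\mathfrak a_C\subset\OO_X$ be the ideal of the subscheme $qC\subset S_1$ in the first case, and the ideal of $C$ in the second. Define
\[
 \II=\bigcap_{C\subset Z_r}\mathfrak a_C^{[a_C]}.
\]
Then $V(\II)=Z_r$. Let $P\in Z_r$ be a closed point. Lemmas \ref{lem:tree} and \ref{lem:intersection} give the following description of $\II$ at $P$.
\begin{enumerate}[(a)]
 \item Suppose that $P$ lies on only one curve $C\subset S_i$ of $Z_r$. Then $\II=(f,w_i^{a_C})$, where $f|_{S_i}$ is an equation of $m_CC$.
 \item Suppose that $P\in\Gamma_1$ lies on two curves $C\subset S_1$ and $C'\subset S_2$ of $Z_r$, and put $a=a_C$. Then $a_{C'}=m_{C'}=m_C=qa$, and
 \[
  \II=(g^{qa},w_1^a)\cap(g^{qa},w_2^{qa})=(g^{qa},\,w_1^aw_2^{qa}).
 \]
 \item Suppose that $P\in\Gamma_2$ lies on two curves $C\subset S_1$ and $C'\subset S_2$ of $Z_r$, and put $a=a_C$. Then $a_{C'}=m_{C'}=a$ and $m_C=qa$, and
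 \[
  \II=(h^a,w_1^a)\cap(h^a,w_2^a)=(h^a,\,w_1^aw_2^a).
 \]
\end{enumerate}
The only points of $Z_r\cap\Gamma$ in case (a) are the $n^r$ points $(c,c)\in\Gamma_1$ with $c\in\Lambda_r$. We call them the \emph{end points}. At an end point, $\II=(g,w_2)$.

In every case, $\II$ is locally generated by a regular sequence $f,W$, where $W$ is a monomial in $w_1,w_2$ with exponents at most $q^{r-1}$. Hence
\begin{equation}\label{eq:contains}
 \OO_X(-q^{r-1}S)\subset\II.
\end{equation}
Put $\Delta_i=\sum m_CC$, where the sum runs over the curves of $Z_r$ on $S_i$, and let $\mathfrak m\subset\OO_{S_1}$ be the ideal of the reduced set of end points. The local description also gives
\begin{equation}\label{eq:restriction}
 \II\cdot\OO_{S_1}=\mathfrak m\cdot\OO_{S_1}(-\Delta_1),\qquad
 \II\cdot\OO_{S_2}=\OO_{S_2}(-\Delta_2).
\end{equation}

\smallskip
\noindent\emph{Step 2. Curves not contained in $Z_r$.}
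Let $C\not\subset Z_r$ be a curve. If $C\not\subset S$, then $L\cdot C\geq S\cdot C\geq0$, and \eqref{eq:contains} gives
\[
 e(\II,C)\leq q^{r-1}S\cdot C\leq M\cdot C.
\]
For the curves on $S$, we use $q-n=1$ to compute
\[
 \sum_{j=0}^{r-1}n^jq^{r-j}=q(q^r-n^r),\qquad
 \sum_{j=1}^{r}n^jq^{r-j}=n(q^r-n^r).
\]
It follows that $\Delta_1\sim q(q^r-n^r)F_1-q^re_o$ and $\Delta_2\sim n(q^r-n^r)F_2$. By Proposition \ref{prop:geometry}(3),
\[
 q^rL|_{S_1}-\Delta_1\sim qn^rF_1,\qquad q^rL|_{S_2}-\Delta_2\sim n^{r+1}F_2.
\]
Both divisors are nef. If $C\subset S_2$, then \eqref{eq:restriction} gives $e(\II,C)=\Delta_2\cdot C\leq M\cdot C$. If $C\subset S_1$, then it gives
\[
 e(\II,C)=\Delta_1\cdot C+\sum_{P\text{ end point}}\mult_PC\leq q^rL\cdot C+n^rH\cdot C=M\cdot C.
\]
Here we used $\mult_PC\leq H\cdot C$, which holds because $H$ is very ample. This verifies condition (2) of Lemma \ref{lem:ideal}.

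\smallskip
\noindent\emph{Step 3. Curves contained in $Z_r$.}
Let $C\subset S_i$ be a curve of $Z_r$, and let $S_{i'}$ be the other component of $S$. Since $f,W$ is a regular sequence, $\II\otimes\OO_C$ is a vector bundle of rank two with local basis $f,W$. Near $C$, we have $\II\cdot\OO_{S_i}=\OO_{S_i}(-m_CC)$ by \eqref{eq:restriction}. Restriction to $S_i$ sends $W$ to zero and $f$ to a generator of this ideal. We obtain an exact sequence
\begin{equation}\label{eq:extension}
 0\longrightarrow\mathcal N\longrightarrow\II\otimes\OO_C\longrightarrow\OO_{S_i}(-m_CC)|_C\longrightarrow0,
\end{equation}
where the line bundle $\mathcal N$ is locally generated by $W$.

After twisting by $q^rL$, the quotient in \eqref{eq:extension} has degree $q^rL\cdot C-m_CC^2$. This number is zero by \eqref{eq:Ldegree} and the equality $m_{C_\lambda}=q^r$.

We next compute the degree of $\mathcal N$. Near $C\setminus S_{i'}$, we have $W=w_i^{a_C}$, so the inclusion $\OO_X(-a_CS_i)\subset\II$ identifies $\mathcal N$ with $\OO_C(-a_CS_i)$ over $C\setminus S_{i'}$. At a point $P\in C\cap S_{i'}$, the generator of $\mathcal N$ is $w_i^{a_C}w_{i'}^{a_P}$. Here $a_P=a_B$ if a second curve $B$ of $Z_r$ passes through $P$, and $a_P=0$ if $P$ is an end point. Writing $(S_{i'}\cdot C)_P$ for the local intersection number, we get
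\begin{align*}
 \deg\mathcal N
 &=-a_C\,S_i\cdot C-\sum_{P\in C\cap S_{i'}}a_P\,(S_{i'}\cdot C)_P\\
 &=a_C\,(\pi^*A-L)\cdot C+\sum_{P\in C\cap S_{i'}}(a_C-a_P)(S_{i'}\cdot C)_P.
\end{align*}
By (c), the points on $\Gamma_2$ contribute zero to the last sum. There are three cases.

If $C=C_\lambda$, then $C$ does not meet $\Gamma_1$, and $a_C=q^{r-1}$. Hence
\[
 \deg\mathcal N+q^rL\cdot C=q^{r-1}(A_0\cdot F_1+1)-q^r=q^{r-1}(A_0\cdot F_1-n).
\]
If $C\subset S_1$ and $C\neq C_\lambda$, then $C$ meets $\Gamma_1$ at one point $P$. There we have $(S_2\cdot C)_P=1$, and $a_P=qa_C$ by (b). Hence
\[
 \deg\mathcal N+q^rL\cdot C=a_C(A_0\cdot F_1-n).
\]
If $C\subset S_2$, then $a_P\leq a_C$ at the point $P\in C\cap\Gamma_1$. Hence
\[
 \deg\mathcal N+q^rL\cdot C\geq a_C\,A_0\cdot F_2.
\]
By \eqref{eq:large} and the ampleness of $A_0$, all three numbers are nonnegative.

Thus $\II\otimes\OO_C(M)$ is an extension of two line bundles of nonnegative degree on $C\simeq\PP^1$. Such line bundles are globally generated and have vanishing $H^1$, so the extension is globally generated. This verifies condition (1) of Lemma \ref{lem:ideal}.

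\smallskip
Finally, if $\varepsilon>(n/q)^r$, then $q^r(L+\varepsilon H)-M=(q^r\varepsilon-n^r)H$ is ample. Lemma \ref{lem:ideal} gives $\B(L+\varepsilon H)\subset V(\II)=Z_r$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:birational}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ and $L$ be as in Construction \ref{con:threefold}. By Proposition \ref{prop:geometry}, the threefold $X$ is smooth, projective, and rational, and $L$ is big. Since $n<q$, the numbers $(n/q)^r$ tend to zero. Proposition \ref{prop:upper} therefore gives $\Bm(L)\subset Z$, and Proposition \ref{prop:lower} gives the opposite inclusion. Hence
\[
 \Bm(L)=Z.
\]
The set $Z$ is a union of countably infinitely many smooth rational curves, and it is connected by Lemma \ref{lem:tree}. This proves (1).

Each of $S_1$ and $S_2$ contains infinitely many curves of $Z$, so the closure of $Z$ is $S_1\cup S_2$. The generic points of these surfaces are not in $Z$. Moreover, both surfaces have closed points outside $Z$, even when $k$ is countable, since $k\setminus\Lambda$ is infinite. This proves (2).

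Since $\pi^*A$ is nef, every $L$-negative curve lies on $S$. The restriction $L|_{S_2}\sim nF_2$ is nef, and $L|_{S_1}\sim nF_1+C_\lambda$. By \eqref{eq:Ldegree}, the curve $C_\lambda$ is thus the only $L$-negative curve. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:birational}]
Put $X_d=X\times\PP^{d-3}$, $L_d=L\boxtimes\OO(1)$, and $H_d=H\boxtimes\OO(1)$. The line bundle $L_d$ is big. The K\"unneth formula gives $\B(L_d+\varepsilon H_d)=\B(L+\varepsilon H)\times\PP^{d-3}$, and hence $\Bm(L_d)=Z\times\PP^{d-3}$. This proves (1).

Since $X_d$ is rational, a transcendence basis of $k(W)$ defines a dominant generically finite rational map $W\dashrightarrow X_d$. Let $W'$ be the normalization of the closure of its graph. If $d=3$, we replace $W'$ by a projective resolution, which exists for projective threefolds over algebraically closed fields by \cite{CP}. Let $\varphi\colon W'\to X_d$ be the induced morphism, and put $L'=\varphi^*L_d$. Then $L'$ is big. Choose an ample divisor $H'$ on $W'$ such that $H'-\varphi^*H_d$ is ample. We have $\B(L'+\varepsilon H')\subset\varphi^{-1}\B(L_d+\varepsilon H_d)$, and hence
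\begin{equation}\label{eq:image}
 \varphi(\Bm(L'))\subset\Bm(L_d).
\end{equation}

For $c\in\Lambda$, let $\eta_c$ be the generic point of $C_c\times\PP^{d-3}$. The morphism $\varphi$ is finite over the complement of a closed subset of codimension at least two. Thus $\varphi^{-1}(\eta_c)$ is finite for all but finitely many $c$. We claim that $\eta_c\in\varphi(\Bm(L'))$ for every such $c$.

Suppose otherwise. Then, for every rational $\varepsilon>0$, there is an effective divisor $D'\sim_{\Q}L'+\varepsilon H'$ whose support misses the finite set $\varphi^{-1}(\eta_c)$. The support of
\[
 \varphi_*D'\sim_{\Q}(\deg\varphi)L_d+\varepsilon\varphi_*H'
\]
misses $\eta_c$. Choose $m>0$ such that $mH_d-\varphi_*H'$ is ample. It follows that $\eta_c\notin\B((\deg\varphi)L_d+\varepsilon mH_d)$ for all rational $\varepsilon>0$. This contradicts $\eta_c\in\Bm(L_d)$ and proves the claim.

If $\Bm(L')$ were closed, then $\varphi(\Bm(L'))$ would be a closed set containing infinitely many of the points $\eta_c$. It would therefore contain $S_1\times\PP^{d-3}$, contrary to \eqref{eq:image}. This proves (2).
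\end{proof}

\end{document}
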